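\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\st}[1]{\medskip\noindent{\bf #1.}}

\begin{document}

\title{Inverse Proportional Law for Periodic Orbits\\ of Unitary Discrete Tent Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Invertible (unitary) discretizations of the skew tent map on $N$ points are considered, with the peak running over $M$ consecutive positions. Kuzovlev conjectured from numerical data that the number of their periodic orbits of length $L$ is inversely proportional to $L$. It is proved that the mean number per map is $(1+O(L^{-s}))/L$ for every $s$, at any asymmetry, if $M\geq Ne^{-\sqrt{\ln N}}$ and $L\leq(\ln N)^{1/2-\varepsilon}$. In the nearly symmetric families the law is shown to fail at $L=\log_2N+1$.
\end{abstract}

\maketitle

\section{Introduction}

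The skew tent map, equal to $x/a$ for $x\leq a$ and to $(1-x)/(1-a)$ for $x>a$, is a standard model of chaos on $[0,1]$. It has about $2^L/L$ periodic orbits (cycles) of each length $L$, and on a grid of $N$ points most of them have to disappear. If $a=A/N$ with integer $A$, proper rounding turns the map into a permutation of the grid, the unitary discrete tent map (DTM). One may then ask how many cycles remain.

Kuzovlev \cite{kuz} computed the total number $N_L$ of cycles of length $L$ in families of $M$ such maps,
\begin{equation}
N=2^D,\qquad \frac{N-M}{2}\leq A<\frac{N+M}{2}. \label{sym}
\end{equation}
He found that $W(L)=N_L/\sum_lN_l$ is close to $1/(L\ln N)$, with about $\ln N$ cycles per map, so that
\begin{equation}
N_L/M\approx 1/L, \label{law}
\end{equation}
as for a random permutation. He conjectured that the law is asymptotically exact when $M\to\infty$ and $M/N\to0$, and expected it for other rich families too. Cycles of closely related permutations had been examined by Masuda and Aihara \cite{ma} (see also \cite{tl}). Analytical results on cycle statistics exist for ensembles with much built-in randomness, such as the $2^{N/2}$ feedback shift registers \cite{ach,stark} or disordered permutation circuits \cite{orlov}. The DTM have only one parameter, and I know of no proof of (\ref{law}) for them in any range.

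Here we prove (\ref{law}) for lengths up to almost $\sqrt{\ln N}$, in all sufficiently wide families, symmetric or not. The proof also tells which cycles survive the discretization: one with $p$ points to the left of the peak and $q$ points to the right does so with frequency $a^p(1-a)^q$, up to a small total error. We also show that (\ref{law}) cannot hold for all lengths in the families (\ref{sym}). The precise statements are in Sec.~\ref{stat}.

\section{Cycles of continuous tent maps}

Let $w=w_0\dots w_{L-1}$ be a binary word, continued periodically, with $p\geq1$ zeros (left branch) and $q\geq1$ ones (right branch). It is \emph{primitive} if it is not a repetition of a shorter word. Write $z$ for the parameter $a$ regarded as a variable, and put
\[
\lambda_j=z-w_j,\qquad m_{i,j}=\lambda_i\cdots\lambda_{j-1},\qquad Q=z^p(z-1)^q-1 .
\]
The cycle with itinerary $w$ is given by
\begin{equation}
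x_j=w_j+\lambda_jx_{j+1},\qquad x_j=-\frac1Q\sum_{i=j}^{j+L-1}w_i\,m_{j,i}. \label{x}
\end{equation}
These rational functions vanish at infinity, map $[0,1]$ into itself, and satisfy
\begin{equation}
x_i-m_{i,j}\,x_j\in\Z[z]\qquad(i\leq j). \label{cong}
\end{equation}
As $\lambda_j$ is coprime to $Q$, all $x_j$ have the same monic reduced denominator $R$. It divides $Q$, and $R$ and $Rx_j$ lie in $\Z[z]$. Put
\[
r=\deg R,\qquad d=L-r .
\]

\st{Lemma 1} \emph{Any $r$ consecutive $x_j$ are linearly independent and span all the others. The word is determined by $R$ and its letters in $r$ prescribed consecutive positions.}

Indeed, by (\ref{cong}) a relation $\sum_{j<r}h_jx_j=0$ makes $\sum_{j<r}h_jm_{j,r-1}$ divisible by $R$. The polynomials $m_{j,r-1}$ have distinct degrees below $r$, so $h=0$. The proper fractions with denominator $R$ form a space of dimension $r$, and the first claim follows. If two words share $R$ and $w_0,\dots,w_{r-1}$, then $R(x_0-\tilde x_0)=m_{0,r}R(x_r-\tilde x_r)$. The left side has degree below $r$, so $x_0=\tilde x_0$. Both words are therefore the itinerary of $x_0(1/2)$ under the symmetric tent map. Other positions are covered by rotating the words.

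\medskip
From now on let
\[
g=\gcd(p,q),\quad (p',q',L')=(p,q,L)/g,\quad m=z^{p'}(z-1)^{q'},\quad E=z^2-z+1,
\]
so that $Q=m^g-1$. The number of zeros in a segment $[j,j+n)$ of $w$ has mean $np/L$ and changes by at most one when $j$ grows by one. Hence it takes all values between its extremes, and for some $j$ it differs from $np/L$ by less than one. We call such a segment \emph{balanced}.

\st{Lemma 2} \emph{Let $w$ be primitive and $L>4$. If $R$ divides $E\,(m^\nu-\sigma)$, where $\nu\geq1$ and $\sigma=\pm1$, then $\sigma=1$ and $L$ divides $\nu L'$. In particular, $R\neq E$.}

To prove this, take a balanced segment $[j,j+n)$ with $n=\nu L'$, so that $m_{j,j+n}=m^\nu$. Put $x=x_j$ and $\tilde x=x_{j+n}$. By (\ref{cong}), $E(x-\sigma\tilde x)$ is a polynomial, necessarily of degree at most one. From (\ref{x}), $x_i(0)\in\{0,1\}$ and $x_i(1)=1$, while $x_i'(1)-1$ is the number of zeros with which $w_iw_{i+1}\dots$ begins.

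If $\sigma=-1$, then $x+\tilde x=(b+(2-b)z)/E$ with $b\geq0$. Its derivative at $1$ is $-b$, whereas it must be at least $2$. So $\sigma=1$, and $x-\tilde x=b(1-z)/E$ with $b\in\{0,\pm1\}$. If $b=0$, then $n$ is a period of $w$, as claimed.

Otherwise we may take $b=1$, exchanging $x$ and $\tilde x$ if needed. At $z=1/2$ we have $x-\tilde x=2/3$, so the itinerary of $x$ begins with $1$. The derivatives at $1$ show that the itinerary of $\tilde x$ begins with $01$. Then $\tilde x(1/2)\geq1/4$ and $x(1/2)\geq11/12$, so that of $x$ begins with $10$. By (\ref{x}), two steps later the difference is $-(1-z)/E$. Repeating the argument gives the itinerary $1001\,1001\dots$, which has period $4$ and is excluded.

\section{Denominators of the cycles}

By Lemma 1 the points of a cycle obey $d$ independent linear relations. These will obstruct the equidistribution of the rounding errors, so we need to know the possible $R$. In this section $C$ and $c$ are positive absolute constants.

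If $|\zeta|=1$, the roots of $m-\zeta$ are simple, since $|m|<1$ at the critical points of $m$. They have modulus at most $2$.

\st{Lemma 3} \emph{If $\zeta$ is a root of unity, then all roots of $m-\zeta$ that are not roots of $E$ are conjugate over $\Q(\zeta)$.}

We use the fact that complex conjugation commutes with the automorphisms of $\Q(\zeta)$. First let $L'=2$, and suppose that $\alpha(\alpha-1)=\zeta$ with $\alpha\in\Q(\zeta)$. The algebraic integer
\[
b=|\alpha|^2+|\alpha-1|^2=(1+|1+4\zeta|)/2
\]
has all its conjugates in $[2,3]$. So $(b-2)(3-b)$ has norm less than one and vanishes. This gives $\zeta=\pm1$, but $z^2-z\mp1$ has no rational root. Thus $m-\zeta$ is irreducible.

For $L'>2$ we follow Ljunggren's method for trinomials \cite{lj}. Choose integers with $iq'-jp'=1$. To a root $\alpha$ assign $y=\alpha^i(\alpha-1)^j$. Then
\begin{equation}
\alpha=\zeta^{-j}y^{q'},\qquad \alpha-1=\zeta^iy^{-p'} . \label{ay}
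\end{equation}
This is a bijection, compatible with conjugation over $\Q(\zeta)$, onto the roots of $f=y^{L'}-\zeta^jy^{p'}-\zeta^{i+j}$. Let $f=f_1f_2$ with monic factors over $\Q(\zeta)$. Write $f^*(y)=y^{\deg f}\bar f(1/y)$ and $F=f_1f_2^*$. Then $FF^*=ff^*$, so the coefficients of $F$ satisfy $\sum|F_k|^2=3$. They are algebraic integers. On average over the conjugates, each nonzero $|F_k|^2$ is at least one, with equality only if $|F_k|=1$.

Since $p'\neq q'$, the product $ff^*$ has seven terms. Hence $F$ is a trinomial with coefficients of modulus one and middle exponent $p'$ or $q'$. Exchanging $f_1$ and $f_2$ if needed, we make it $p'$. The coefficients of $y^{2L'}$ and $y^{L'+p'}$ in $FF^*=ff^*$ now show that $F$ is proportional to $f$, and so $f_2^*$ to $f_2$. Thus for each root $y$ of $f_2$ the number $1/\bar y$ is a root of $f$. By (\ref{ay}) this means $1/\bar\alpha-1=1/(\bar\alpha-1)$, that is, $E(\alpha)=0$. In every factorization, therefore, one factor carries only roots of $E$, which proves the lemma.

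\medskip
Consequently the numbers $\alpha$ for which $m(\alpha)$ is a root of unity fall into the following Galois orbits over $\Q$: the two roots of $E$, and, for each $n$, the set of all other $\alpha$ with $m(\alpha)$ of order $n$. The latter set, if nonempty, has at least $\varphi(n)\geq\sqrt{n/2}$ elements. A union of orbits with at most $k$ elements thus involves $O(k^{2/3})$ orders, each $O(k^2)$. So
\begin{equation}
\exp(Ck^{3/4}) \label{count}
\end{equation}
bounds both the number of such unions and the least common multiple of the orders in any one of them.

In the rest of this section $w$ is primitive and $L>4$. By Lemmas 2 and 3,
\begin{equation}
R=G(m)\,E^{\theta},\qquad \theta\in\{0,\pm1\}, \label{G}
\end{equation}
where $G\in\Z[y]$ divides $y^g-1$ and has degree $r'\geq1$. Define the \emph{defect} $\rho$ of $R$ as the least size, over $\nu\geq1$ and $\sigma=\pm1$, of the symmetric difference of the root sets of $R$ and $m^\nu-\sigma$. The choices $\nu=g$ and $\nu=1$ give
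\begin{equation}
\rho\leq d,\qquad \rho\leq r+L'\leq2r+2 . \label{rho}
\end{equation}
The best $\nu$ has $\nu L'\leq r+\rho\leq L$. So, for given $p$ and $L$, at most $L\exp(C\rho^{3/4})$ denominators have defect $\rho$.

Call a segment $[j,j+r)$ \emph{$k$-free} if $R$ divides $B_1+m_{j,j+r}B_2$, with $B_1,B_2\in\Q[z]$ of degree below $k$, only when $B_1=B_2=0$.

\st{Lemma 4} \emph{If $w$ has no $k$-free segment, then $\rho\leq46k+374$. If moreover $4k\leq r$, the numbers of zeros in any two segments of length $r$ differ by less than $2k$.}

We need a theorem of Beukers and Smyth \cite{bs}. A complex Laurent polynomial in $y,y_1$ whose Newton polygon has area $V$ vanishes at no more than $22V$ pairs of roots of unity, unless it has a factor $y^iy_1^j-\zeta$ with $(i,j)\neq(0,0)$ and $\zeta$ a root of unity.

For a balanced segment, (\ref{G}) gives $m_{j,j+r}=m^{r'}z^{i_1}(z-1)^{i_2}$ with $|i_1|,|i_2|\leq2$ and $i_1+i_2=2\theta$. Multiply a nontrivial relation for this segment by $Ez^2(z-1)^2$. We find that $G(m)$ divides $\tilde B_1+m^{r'}\tilde B_2$, where the $\tilde B_i$ have degree below $k+8$ and are not both zero. Expand in the basis $1,z,\dots,z^{L'-1}$ of $\Q[z]$ over $\Q[m]$. Some component gives $(b_1,b_2)\neq(0,0)$ with
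\[
G(y)\mid b_1(y)+y^{r'}b_2(y),\qquad \deg b_i\leq k'=(k+8)/L' .
\]
If $r'\leq23k'$, then $r\leq23k+186$ and (\ref{rho}) gives the bound. Otherwise both $b_i$ are nonzero. Let $b$ be their greatest common divisor. The Laurent polynomial $(b_1+y_1b_2)/b$ is irreducible, has $V\leq k'$, and vanishes at more than $22k'$ points $(\zeta,\zeta^{r'})$ with $G(\zeta)=0$. So it is a binomial of the exceptional form, and $b_1/b_2=-\sigma y^i$ with $\sigma=\pm1$ and $|i|\leq k'$. Then $G$ divides $b\,(y^{r'-i}-\sigma)$. The root sets of $G$ and $y^{r'-i}-\sigma$ differ in at most $3k'$ points, whence $\rho\leq3k'L'+2=3k+26$.

If the second claim fails, two segments have zero counts differing by exactly $2k$. Let $(B_1,B_2)$ and $(B_3,B_4)$ be nontrivial relations for them, the second segment having more zeros. None of these polynomials is zero, as $k\leq r$. Eliminating $m_{j,j+r}$ shows that $R$ divides $z^{2k}B_1B_4-(z-1)^{2k}B_2B_3$. This has degree below $r$ and so vanishes. But $(z-1)^{2k}$ cannot divide $B_1B_4$. The lemma is proved.

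\st{Lemma 5} \emph{Let $k=\lceil K\ln L\rceil$, with $K>0$ fixed and $L$ large, and suppose that $\rho<100k<d$. Then $r\geq\sqrt L$. Moreover, $R$ has a root $\alpha$, depending only on $p,L,R$, such that $\big|\ln|\alpha|-\ln|\alpha-1|\big|\geq c$ and, if $w$ has no $k$-free segment,}
\begin{equation}
\Big|\sum_{i=0}^{j-1}\ln|\alpha-w_i|\Big|\leq Ck^2\qquad\text{for all }j . \label{conf}
\end{equation}

Let $m^\nu-\sigma$ realize the defect. Put $n=\nu L'$ and $R_1=R/\gcd(R,m^\nu-\sigma)$, so that $|n-r|\leq\rho$ and $\deg R_1\leq\rho$. By (\ref{count}), $R_1$ divides $m^{n_1}-1$ for some $n_1\leq L^{1/4}$. Then $R$ divides $m^{2\nu n_1}-1$. Lemma 2 gives $2nn_1\geq L$, and so $r\geq\sqrt L$.

If $R_1$ divided $E$, Lemma 2 would give $n\geq L$ and $d\leq\rho$. Hence $R_1$ has an irreducible factor other than $E$. The product of the values of $E$ at its roots is a nonzero integer, so one root has $|E(\alpha)|\geq1$. The numbers $\ln|\alpha|$ and $\ln|\alpha-1|$ have opposite signs because $Q(\alpha)=0$, and both can be small only near the roots of $E$. This gives the lower bound $c$.

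If there is no $k$-free segment, Lemma 4 shows that $m_{j,j+n}=m^\nu t^{\Delta_j}$, where $t=z/(z-1)$ and $|\Delta_j|\leq\Delta=202k$. Consider
\[
V_j=R_1\,z^\Delta(z-1)^\Delta\,\big(x_j-\sigma t^{\Delta_j}x_{j+n}\big).
\]
By (\ref{cong}) the last factor equals $t^{\Delta_j}(m^\nu-\sigma)x_{j+n}$ modulo $\Z[z]$, so $V_j\in\Z[z]$. Its degree is $O(k)$, and $|V_j|\leq2\cdot3^\rho$ on $[0,1]$. By Bernstein's bound for the growth of a polynomial off an interval, $|V_j|\leq e^{Ck}$ for $|z|\leq2$. Further,
\[
V_j(\alpha)=R_1'(\alpha)\,\alpha^\Delta(\alpha-1)^\Delta\big(1-\sigma m(\alpha)^{-\nu}\big)\operatorname{Res}_\alpha x_j=\frac{V_0(\alpha)}{m_{0,j}(\alpha)}\neq0 .
\]
This algebraic integer has at most $\rho$ conjugates, all bounded by $e^{Ck}$, and the modulus of its norm is at least one. Hence $\ln|V_j(\alpha)|=O(k^2)$, and (\ref{conf}) follows.

\section{Cycles of discrete tent maps}

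The DTM of \cite{kuz} acts on $X\in\{0,\dots,N-1\}$ by
\begin{equation}
T(X)=\Big\lfloor\frac{NX}{A}\Big\rfloor\quad(X<A),\qquad
T(X)=\Big\lceil\frac{N(N-X)}{N-A}\Big\rceil-1\quad(X\geq A). \label{dtm}
\end{equation}
Here $N$ need not be a power of two. We fix $0<\kappa<1/2$ and assume $\kappa\leq a\leq1-\kappa$.

Neither branch decreases distances, and one of them at least doubles them. So two distinct periodic points cannot share an itinerary containing both letters. A cycle within one branch has length at most two, by monotonicity. Let $\chi_w\in\{0,1\}$ be the number of periodic points with itinerary $w$. It follows that for $L\geq3$
\begin{equation}
L\times(\text{number of cycles of length }L)=\sum_w\chi_w\leq2^L, \label{sumw}
\end{equation}
where $w$ runs over the primitive words of length $L$.

For $(X_j)\in\Z^L$, continued periodically, put
\begin{equation}
u_j=X_j-Nx_j(a),\qquad v_j=\frac{X_j-Nw_j}{\lambda_j}-X_{j+1}=\frac{u_j}{\lambda_j}-u_{j+1}, \label{uv}
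\end{equation}
with $\lambda_j$ taken at $z=a$. On a cycle with itinerary $w$ the $v_j$ are the rounding errors and lie in $[0,1]$. Whenever all $v_j\in[0,1]$, the identity $u_j=\lambda_j(u_{j+1}+v_j)$ gives $|u_j|\leq1/\kappa$.

Conversely, suppose that all $v_j\in(0,1)$ and $N\geq\kappa^{-2L}$. By (\ref{x}), $x_j(a)$ is at distance at least $\kappa^{L+1}$ from $0$ and $1$, so $0<X_j<N$. Then $X_j=Nw_j+\lambda_j(X_{j+1}+v_j)$ lies on the branch $w_j$, and $T(X_j)=X_{j+1}$. Thus finding a cycle amounts to finding a lattice point in a parallelepiped.

One map can be solved completely. For $N=2^D$ and $A=N/2$ we have $T(X)\equiv\pm2X$ modulo $2N-1=2^{D+1}-1$. This is the arithmetic of the classical milk shuffle (see e.g.\ \cite{dgk}). All periods divide $D+1$. The congruences $2^jX\equiv\pm X$ have at most $2^{j+1}$ solutions. Summing over $j\leq(D+1)/2$, we see that
\begin{equation}
\text{at least } N-6\sqrt N \text{ points have period exactly } D+1. \label{milk}
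\end{equation}
The case $D=15$ appears among the numerical examples of \cite{kuz}.

\section{Statistics of cycles of discrete tent maps}\label{stat}

Let $A$ run over any $M$ consecutive integers in $[\kappa N,(1-\kappa)N]$. Let $\langle\cdot\rangle$ denote the mean over this family, and $N_L$ its total number of cycles of length $L$.

\st{Theorem} \emph{For every $s>0$ there is $C=C(\kappa,s)$ such that, for all $L\geq3$,}
\begin{equation}
\sum_w\big|\langle\chi_w\rangle-\langle a^p(1-a)^q\rangle\big|\;\leq\;\frac{C}{L^s}+(C\ln L)^L\,\frac NM\,N^{-1/(8L)}, \label{main}
\end{equation}
\emph{the sum being over primitive words of length $L$. The same bound holds for $|LN_L/M-1|$. In particular, for fixed $\varepsilon>0$ and large $N$,}
\begin{equation}
\frac{N_L}{M}=\frac{1+O(L^{-s})}{L}\qquad\text{if}\quad M\geq Ne^{-\sqrt{\ln N}},\quad 3\leq L\leq(\ln N)^{1/2-\varepsilon}. \label{cor}
\end{equation}

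The weights $a^p(1-a)^q$ of all words sum to one, and the imprimitive words contribute at most $L(1-\kappa)^{L/2}$. By (\ref{sumw}) it is therefore enough to prove (\ref{main}). Its left side is at most $2^L$, so we may assume that $L$ is large and $N\geq\kappa^{-2L}$. Below, $c>0$ depends only on $\kappa$, and $C$ on $\kappa$ and $s$.

\st{Smoothing} Put $\eta=L^{-s-1}$. Cutting the family into pieces, we may assume $M\leq\kappa^3\eta N$. This multiplies $N/M$ by at most $C/\eta$, which is harmless. Fix one value $a_0$ of $a$ in the family. From now on $v_j$ means $u_j/\lambda_j-u_{j+1}$ with $\lambda_j$ frozen at $a_0$, while $u_j$ still depends on $a$. For $|u_j|\leq1/\kappa$ the freezing changes $v_j$ by less than $\eta$.

Put $\mu_{i,j}=|m_{i,j}(a_0)|$. This is the probability of the letters $w_i,\dots,w_{j-1}$ in independent trials with chance $a_0$ of a zero. We have $\langle a^p(1-a)^q\rangle=\mu_{0,L}(1+O(L^{-s}))$. By Lemma 1, for each $j$,
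\begin{equation}
\sum_{w\text{ with given }R}\mu_{j,j+r}\leq1 . \label{one}
\end{equation}

Let $\psi_\pm$ be the indicator of the interval of length $\ell=1\pm3\eta$ centered at $1/2$, convolved with the uniform density on $[-\eta/2,\eta/2]$. The modulus $\Psi$ of its Fourier transform obeys
\begin{equation}
\Psi\leq\Psi(0)=\ell,\qquad \Psi(\xi)\leq\min\Big(\frac1{|\xi|},\frac1{\eta\xi^2}\Big),\qquad \Psi(\xi)\leq e^{-c}\ \text{ if }|\xi|\geq\frac\kappa2. \label{Psi}
\end{equation}
Note that $\ell^L=1+O(L^{-s})$. Consider the sums
\[
S_\pm=\sum_{X\in\Z^n}\ \prod_{j=0}^{n-1}\psi_\pm(v_j)
\]
in two versions. In the \emph{closed} version $n=L$, and the previous section gives $S_-\leq\chi_w\leq S_+$. In the \emph{open} version $n\leq L$, and the last variable is replaced by $v_{n-1}=(1+\kappa u_{n-1})/2$. Then still $\chi_w\leq S_+$. The Jacobian $J=|\partial u/\partial v|$ equals $\mu_{0,L}/|Q(a_0)|$ in the closed version and is at most $C\mu_{0,n}$ in the open one.

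\st{Averaging} By Poisson summation, $S_\pm$ is a series in $\exp(-2\pi iN\sum_jh_jx_j(a))$, $h\in\Z^n$. Its coefficients do not depend on $a$ and have modulus $J\prod_j\Psi(\xi_j)$, where
\begin{equation}
\xi_j=\lambda_j(h_j+\xi_{j-1}). \label{xi}
\end{equation}
In the closed version $\xi_{-1}=\xi_{L-1}$. In the open one $\xi_{-1}=0$, and $\lambda_{n-1}$ is replaced by $2/\kappa$. In both,
\begin{equation}
\max(|\xi_j|,|\xi_{j-1}|)\geq\kappa|h_j|/2 . \label{sep}
\end{equation}
Let $\mathcal H_n$ be the lattice of those $h$ for which $\sum_jh_jx_j(z)$ vanishes identically. We claim that
\begin{equation}
\big|\langle S_\pm\rangle-J\ell^n\big|\leq J\sum_{0\neq h\in\mathcal H_n}\prod_j\Psi(\xi_j)+\mathcal E,\qquad
\mathcal E=\frac1\eta\Big(C\ln\frac1\eta\Big)^L\frac NM\,N^{-1/(8L)}. \label{av}
\end{equation}

By (\ref{sep}), a half-open cube of side $\kappa/2$ contains at most one vector $\xi$. With (\ref{Psi}) this gives $\sum_h\prod_j\Psi(\xi_j)\leq(C\ln(1/\eta))^n$. In the same way the terms with $\max|h_j|>N^{1/8}$ contribute at most $\eta^{-1}N^{-1/8}(C\ln(1/\eta))^n$.

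For any other $h\notin\mathcal H_n$ let $f=\sum h_jx_j$. The $x_j$ are bounded by $2/\kappa$ within complex distance $\kappa/2$ of $[\kappa,1-\kappa]$, so $|f''|\leq CLN^{1/8}$ on this interval. Since $f\neq0$ vanishes at infinity, $Q^3f''$ is a nonzero integer polynomial of degree at most $3L$. As $|Q(a)|\leq2$, every point where $|f''|<N^{-1/2}$ lies within $2N^{-1/(6L)}$ of one of its roots. This accounts for at most $CLN^{1-1/(6L)}$ values of $A$.

The other values form $O(L)$ intervals. We apply van der Corput's estimate (\cite{tit}, Theorem 5.9): if $\delta\leq|F''|\leq\gamma\delta$ on an interval of length at most $N$, then the sum of $e^{2\pi iF(A)}$ over it is $O(\gamma N\delta^{1/2}+\delta^{-1/2})$. With $F(A)=Nf(A/N)$, $\delta=N^{-3/2}$ and $\gamma=CLN^{5/8}$, each interval gives $O(LN^{7/8})$. Thus $|\langle e^{2\pi iNf(a)}\rangle|\leq CL^2(N/M)N^{-1/(8L)}$, and (\ref{av}) follows.

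The errors $\mathcal E$, summed over all words, give the last term of (\ref{main}). It remains to control the lattices $\mathcal H_n$. Put $k_0=\lceil K\ln L\rceil$, with $K=K(\kappa,s)$ large.

\st{Words with few relations} Let $d\leq100k_0$, and use the closed version. If $d=0$, then $\mathcal H_L=\{0\}$. Otherwise, by Lemma 1, a nonzero $h\in\mathcal H_L$ cannot vanish in $d$ consecutive places. By (\ref{sep}), at least $\lfloor L/d\rfloor/2$ of its $\xi_j$ have modulus at least $\kappa/2$. For the same reason the vectors $(\xi_0,\dots,\xi_d)$ of different $h\in\mathcal H_L$ are $\kappa/2$-separated. The sum in (\ref{av}) is therefore at most
\[
(C\ln L)^{d+1}\exp\big[-c\,(L/(2d)-d-2)\big]=O(L^{-s}).
\]
Hence $\langle\chi_w\rangle=\mu_{0,L}(1+O(L^{-s}))+O(\mathcal E)$, as required.

The words with $d>100k_0$ have negligible weight. Indeed, $\mu_{0,L}\leq(1-\kappa)^d\mu_{0,r}$. By (\ref{one}), and by (\ref{count}) applied to $Q/R$, their total weight is at most
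\[
L\sum_{d>100k_0}e^{Cd^{3/4}}(1-\kappa)^d=O(L^{-s}).
\]
We must show that their total frequency is negligible too. For each of them put $k=\max(k_0,\lfloor\rho/100\rfloor)$. By (\ref{rho}) and Lemma 5, $k\leq d$ and $4k\leq r$.

\st{Words with a $k$-free segment} Rotation of a word does not change $\chi_w$. At the cost of a factor $L$ in the total, we may assume that the free segment is $[k-1,k-1+r)$. Use the open version with $n=r+k$. By Lemma 1, $\mathcal H_n$ has rank $k$, and its elements are determined by their first $k$ entries, and also by their last $k$ entries.

They are determined by the middle entries $h_k,\dots,h_{r-1}$ as well. If these vanish, then (\ref{cong}) shows that $R$ divides $B_1+m_{k-1,n-1}B_2$, where $B_1=\sum_{j\geq r}h_jm_{j,n-1}$ and $B_2=\sum_{j<k}h_jm_{j,k-1}$. Freeness gives $h=0$.

Split $\prod_j\Psi(\xi_j)=\Pi_1\Pi_2\Pi_3$ according to $j<k$, $k\leq j\leq r-2$ and $j\geq r-1$. The support of $\psi_+$ is shorter than $1/(1-\kappa)$. So for $0<|\lambda|\leq1-\kappa$ and real $y$, Parseval's identity gives
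\begin{equation}
\sum_{h\in\Z}\Psi(\lambda(h+y))^2=\frac1{|\lambda|}\int\psi_+^2,\qquad 1\leq\int\psi_+^2\leq\ell . \label{par}
\end{equation}
Thus $\Pi_1^2$ is a measure on the vectors $(h_0,\dots,h_{k-1})\in\Z^k$ with total mass at most $C/\mu_{0,k}$. After normalization, each $h_j$, given the earlier ones, takes any particular value with probability at most $(1-\kappa)\ell^2\leq1-\kappa/2$.

We now use an argument of Odlyzko \cite{odl}. Any $i$ independent linear equations, put in echelon form, express $i$ of the coordinates through earlier ones. So they hold with probability at most $(1-\kappa/2)^i$. On $\mathcal H_n$ the middle entries are linear forms in $h_0,\dots,h_{k-1}$, and $k$ of these forms are independent. For small $\beta=\beta(\kappa)>0$, the probability that at most $\beta k$ of them are nonzero is at most
\[
\binom{k}{\lfloor\beta k\rfloor}(1-\kappa/2)^{k-\beta k}\leq e^{-ck}.
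\]
Outside this event $\Pi_2\leq Ce^{-ck}$, by (\ref{Psi}) and (\ref{sep}). Since always $\Pi_2\leq C$,
\begin{equation}
\sum_{h\in\mathcal H_n}\Pi_1^2\Pi_2^2\leq Ce^{-ck}/\mu_{0,k}. \label{p12}
\end{equation}

To treat $\Pi_3$, first fix the integer part $\xi^0_{r-1}$ of $\xi_{r-1}$, and continue it to $\xi_j^0$, $j\geq r$, by (\ref{xi}). Then $|\xi_j-\xi^0_j|\leq C(1-\kappa)^{j-r}$. The derivative of $\Psi^2$ is $O(1/(1+\xi^2))$, because $\psi_+(v)$ and $v\psi_+(v)$ have bounded support and variation. Hence
\[
\Psi(\xi_j)^2\leq\Psi(\xi^0_j)^2+\frac{C(1-\kappa)^{j-r}}{1+(\xi_j^0)^2}.
\]
Sum successively over $h_{n-1},\dots,h_r$, which determine $h$. The first sum is bounded. By (\ref{par}), each further one gives a factor at most $(\ell+C(1-\kappa)^{j-r})/|\lambda_j|$. Finally sum over $\xi^0_{r-1}$, using the factor $\Psi(\xi_{r-1})^2$. We obtain
\begin{equation}
\sum_{h\in\mathcal H_n}\Pi_3^2\leq C/\mu_{r,n}. \label{p3}
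\end{equation}

By the Cauchy--Schwarz inequality, (\ref{av}), (\ref{p12}) and (\ref{p3}) give
\[
\langle\chi_w\rangle\leq Ce^{-ck}\sqrt{\mu_{0,r}\,\mu_{k,k+r}}+\mathcal E .
\]
By (\ref{one}) the square roots sum to at most one for each $R$. Now sum over rotations, over $p$ and over $R$, using $k\geq k_0/2+\rho/200-1$. Apart from the errors $\mathcal E$, the total is at most
\[
CL^3e^{-ck_0/2}\sum_{\rho\geq0}e^{C\rho^{3/4}-c\rho/200}=O(L^{-s}).
\]

\st{The remaining words} These have no $k$-free segment. By Lemma 4 this forces $\rho<100k_0$ and $k=k_0$, so Lemma 5 applies. Use the open version with $n=r$. Here $\mathcal H_r=\{0\}$, and $\langle\chi_w\rangle\leq C\mu_{0,r}+\mathcal E$.

Fix $p$ and $R$. By Lemma 1, the sum of $\mu_{0,r}$ over our words is at most the probability that independent letters satisfy (\ref{conf}) for all $j\leq r$. The sum in (\ref{conf}) is then a random walk whose two possible steps differ by at least $c$. Binomial probabilities for $i$ trials are at most $C/\sqrt i$. So over a block of $C_1k_0^4$ steps, with $C_1$ a large integer, the increment has modulus at most $2Ck_0^2$ with probability at most $1/2$. Since $r\geq\sqrt L$, the probability of (\ref{conf}) is at most $2^{-\lfloor\sqrt L/(C_1k_0^4)\rfloor}$. There are at most $L^3$ pairs $(p,R)$ with $\rho<100k_0$, so the total is again $O(L^{-s})$. This completes the proof of the theorem.

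\st{Limits of the law} Some restriction on $L$ is necessary. Every family (\ref{sym}) contains $A=N/2$, so (\ref{milk}) gives
\begin{equation}
\frac{LN_L}{M}\geq(1-o(1))\frac NM\to\infty\qquad\text{at } L=D+1 \label{fail}
\end{equation}
whenever $M/N\to0$. No other normalization repairs this. By (\ref{sumw}), $LW(L)=o\big((D+1)W(D+1)\big)$ for all $3\leq L\leq\frac12\log_2(N/M)$. Moreover, the mean number of cycles per map is at least $(1-o(1))N/(M\log_2N)$. This is of larger order than $\ln N$ if $M=o(N/\ln^2N)$.

The law is not exact at fixed $L$ either. For $L=3$ the polynomials $Q$ are $z^3-z^2-1$ and $z^3-2z^2+z-1$. Both are irreducible, so $d=0$. The proof of (\ref{av}) is valid for any $L\geq3$ and any small $\eta$. Take the family (\ref{sym}) with $M=N^{1-o(1)}$ and $M/N\to0$, and let first $N\to\infty$ and then $\eta\to0$. The two cycles survive with limiting frequencies $J=1/9$ and $J=1/7$, so $N_3/M\to16/63$ rather than $1/3$.

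\section{Discussion and resume}

It was suggested in \cite{kuz} that invertibility removes the factor $2^L$ from the number $2^L/L$ of continuous cycles. Estimate (\ref{main}) shows how this factor goes away. A typical cycle survives with frequency close to the inverse of its expansion factor, and these inverses sum to one, which is the sum rule of Hannay and Ozorio de Almeida \cite{ho}. Equidistribution of rounding errors is known for generic linear maps \cite{vl,gui}, and the averaging step above is in that spirit. With a single parameter, however, the points of a cycle can be linearly dependent for all its values. Most of the proof serves to show that such cycles stay rare.

The theorem also gives the logarithmic normalization within its range. If $L_0\to\infty$ in the range of (\ref{cor}), a map has on average $\ln L_0+O(1)$ cycles with lengths from $3$ to $L_0$. The share of length $L$ among them is $(1+o(1))/(L\ln L_0)$ as $L\to\infty$.

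The method does not reach lengths beyond $\sqrt{\ln N}$, nor narrow families such as $M\sim\sqrt N$, which were used in the computations of \cite{kuz}. The failure (\ref{fail}) is caused by a single map. Whether the law holds for long cycles once such resonant maps are deleted remains open.

In summary, the inverse proportional law is now established for short cycles in wide families of unitary tent maps of any asymmetry, with a relative error smaller than any power of $1/L$. As an asymptotic formula for all lengths in the families (\ref{sym}), it is false.

\end{document}
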